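\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}
\newtheorem{conj}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Double branched coverings of almost alternating links]{Non-left-orderable double branched coverings of almost alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the double branched covering of an almost alternating link, or of any link of Turaev genus one, is an L-space, then its fundamental group is not left-orderable. This applies to all quasi-alternating links of Turaev genus one. The proof turns a left ordering into a taut foliation. We also compute the optimal universal range, in the sense of Ito, of every connected alternating tangle without local knots, and identify it with the closed interval of non-L-space slopes. As a consequence, left-orderability is equivalent to not being an L-space for a large class of toroidal manifolds.
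\end{abstract}
\maketitle

\section{Introduction}

A \emph{left ordering} of a group is a total order invariant under left multiplication. We call a group \emph{left-orderable} if it is non-trivial and carries a left ordering. For a link $L\subset S^3$, write $\Sigma_2(L)$ for its double branched covering.

The L-space conjecture predicts that $\pi_1(\Sigma_2(L))$ is not left-orderable whenever $\Sigma_2(L)$ is an L-space, hence whenever $L$ is quasi-alternating. For alternating links this is a theorem of Boyer, Gordon and Watson \cite{BGW}; see also \cite{Gr}. Ito \cite{It} reached several families of non-alternating diagrams. He attached to an algebraic tangle a \emph{universal range}, an interval that bounds the relative size of two peripheral elements in every left ordering.

Our aim is to prove the prediction for the whole of the next class of links. A diagram is \emph{almost alternating} if one crossing change makes it alternating. Suppose that $L$ has such a diagram, or more generally has Turaev genus at most one, and that $\det L\ne0$. In Theorem \ref{thm:main} we show that if $\pi_1(\Sigma_2(L))$ is left-orderable, then $\Sigma_2(L)$ has a co-orientable taut foliation. So the group is never left-orderable when $\Sigma_2(L)$ is an L-space. Nothing is assumed about the shape of the diagram or the geometry of the covering.

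We also find the best possible universal range. Theorem \ref{thm:range} gives it by an explicit formula, for alternating tangles that need not be algebraic, and shows that it is the closure of the set of non-L-space slopes. In Theorem \ref{thm:toroidal} we deduce both directions of the conjectured equivalence for manifolds obtained by attaching double coverings of alternating tangles to a graph manifold. We do not reach all quasi-alternating links; Section \ref{sec:conj} says what remains open.

Beyond alternating links, the prediction was known for quasi-alternating closed $3$-braids \cite{LW}, for graph manifolds \cite{BC1,HRRW}, for manifolds of Heegaard genus two \cite{Li}, and for special families such as those in \cite{It,AS}. The closest results are the theorem of Li \cite{Li}, who also builds a foliation from an ordering, and that of Abchir and Sabak \cite{AS}, who treat certain fillings of encircled alternating tangles.

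Here is the main idea. Evaluate the generators of the group of an alternating tangle at a point of a line on which the group acts. The resulting numbers describe a tiling of a rectangle by rectangles. A matching read off from the tiling shows that the leading part of the Fox matrix has full rank, and this produces a foliation. Conversely, a tiling with a monotone curve in each rectangle is initial data for a delay equation, whose solution is an action. Tilings by integer rectangles that are almost squares give the extreme actions, and the Turaev torsion singles out the same tilings.

Several ingredients come from earlier work. The maximum principle is that of \cite{Gr,It}, and the tilings are those of \cite{BSST}. Levine and Lewallen \cite{LL} used the signs in a Fox determinant to obstruct orderings. Foliations were built from oriented triangulations by Calegari \cite{Ca1} and Dunfield \cite{Du}. Our formula for the range is modelled on the Jankins--Neumann formula as presented in \cite{CW}.

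Section \ref{sec:pre} sets up the presentation and the tilings. Section \ref{sec:fol} contains a general criterion for an ordering to give a foliation, which we apply in Section \ref{sec:main}. Section \ref{sec:range} computes the universal range, and Section \ref{sec:conj} returns to the L-space conjecture.

\section{Presentations and tilings}\label{sec:pre}

\subsection{Networks and alternating tangles}

Let $\widehat G$ be a $2$-connected plane graph without loops, possibly consisting of two parallel edges, and let $e_0$ be one of its edges. We call $G=\widehat G-e_0$ a \emph{network}. The vertices and faces of $\widehat G$ are its \emph{nodes}. The ends $a,b$ of $e_0$ and the faces $l,r$ next to $e_0$ are the \emph{outer} nodes, drawn at the bottom, top, left and right of $G$. The other nodes are \emph{inner}. If $G$ has $n$ edges, there are $n-1$ inner nodes.

Whenever an oriented edge $e$ is under discussion, $w$ and $v$ denote its tail and head, and $f$ and $g$ the faces on its left and right. Exchanging vertices with faces, $a$ with $l$, and $b$ with $r$ gives the dual network $G^*$.

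A network is the Tait graph of an alternating tangle, whose double branched covering we denote by $M_G$. It has torus boundary, and it is irreducible because the tangle has no local knots \cite{Me}.

Given two networks, place $G$ on the front and $G'$ on the back of a sphere and identify their outer nodes. Let $L(G,G')$ be the link with this Tait graph, with crossings of one type along $G$ and of the other type along $G'$. If $G'$ is a single edge, the diagram is almost alternating.

\subsection{Brunner's presentation}\label{sec:handles}

We need Brunner's presentation \cite{Br,It} together with a handle decomposition realizing it. Take a connected diagram on $S^2\subset S^3$ and remove a small ball around each crossing. The sphere cuts the remainder into two balls, so its preimage in the covering consists of four balls $Q_{ij}$ with $i,j\in\Z/2$. The ball $Q_{ij}$ is glued to $Q_{i+1,j}$ along the regions that are vertices of the Tait graph, and to $Q_{i,j+1}$ along those that are faces.

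The ball at a crossing $e$ lifts to a solid torus $V_e$. Its boundary consists of four squares, one in each $Q_{ij}$, and its meridian is one of the two diagonal curves, according to the type of the crossing. The union of $Q_{00}$ and the $V_e$ is a handlebody, whose group is freely generated by the cores $W_e$. The regions on $\partial Q_{11}$ cut the complement of this handlebody into three balls. So we have a handle decomposition with one $0$-handle, a $1$-handle for each edge, and a $2$-handle for each node.

The boundary of a region runs once along $V_e$ for each crossing $e$ on it. Reversing $e$ inverts $W_e$. The relator of a face is the product of the $W_e$ along its boundary. The relator of a vertex is the product of the $W_e^{\pm1}$ over the edges met by a small loop around it, each oriented so that the loop crosses it from left to right. The exponent is the type of the crossing, which we take to be $+1$ along $G$.

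To obtain $M_G$, remove $V_{e_0}$ from the covering for $\widehat G$. The three balls and the four outer discs then collapse, so $M_G$ collapses to the $2$-complex with generators $W_e$ and the relators of the inner nodes. These relators say that there are unique elements $x_v,z_f\in\pi_1(M_G)$ with $x_a=z_l=1$ and
\begin{equation}\label{eq:CR}
W_e=x_w^{-1}x_v=z_f^{-1}z_g\qquad\text{for every oriented edge }e.
\end{equation}
The elements $X=x_b$ and $Z=z_r$ are represented by the sides of the squares on $\partial V_{e_0}$, so they form a peripheral basis. We give $X^iZ^{-p}$ the \emph{slope} $i/p$. The fillings of slope $\infty$ or of slope at most $0$ are coverings of non-split alternating links. The manifold $\Sigma_2(L(G,G'))$ is the union of $M_G$ and $M_{G'}$, glued so that $X=X'$ and $Z=Z'$, and \eqref{eq:CR} holds on both networks.

\begin{exam}\label{ex:paths}
If $G$ consists of two parallel paths of lengths $3$ and $4$, the tangle is $Q(\frac13)+Q(\frac14)$ in the notation of \cite{It}. The group is $\langle U,V\mid U^3=V^4\rangle$, with $X=U^3$ and $Z=UV$.
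\end{exam}

\subsection{Tilings}

\begin{defn}
A \emph{tiling} of $G$ is a family of real numbers $x_v,z_f$ with $x_a<x_b$ such that, for every oriented edge, $x_v-x_w$ and $z_g-z_f$ have the same sign or both vanish. In the latter case the edge is \emph{degenerate}. Otherwise we orient it so that the two numbers are positive, and call them its \emph{height} and \emph{width}.
\end{defn}

Give each edge the conductance width$/$height, or any positive conductance if it is degenerate. Then $x$ is the potential and $z$ the stream function of an electrical flow. Conversely, positive conductances and the values $x_a<x_b$ and $z_l$ determine a tiling, which depends continuously on them. We use the following standard facts \cite{BSST}.
\begin{itemize}
\item Inner nodes satisfy $x_a<x_v<x_b$ and $z_l<z_f<z_r$. If the sign condition holds and $x_a=x_b$, then $x$ and $z$ are constant.
\item The rectangles $[z_f,z_g]\times[x_w,x_v]$ tile $[z_l,z_r]\times[x_a,x_b]$. Each vertex corresponds to a horizontal segment and each face to a vertical segment, along which the incident rectangles meet.
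\item Generic conductances give no degenerate edge, since every edge lies on a simple path from $a$ to $b$.
\end{itemize}
Let $\lambda=\lambda(G)$ be the ratio $(z_r-z_l)/(x_b-x_a)$ for unit conductances. Abelianizing \eqref{eq:CR} shows that $b_1(M_G)=1$ and that $\lambda$ is the slope of the rational longitude.

Adding an edge in parallel or in series does not change $M_G$, and replaces $\lambda$ by $\lambda+1$ or $\lambda/(\lambda+1)$. These operations lead from $1$ to every positive rational number.

All actions on $\R$ will be by increasing homeomorphisms.

\begin{lem}\label{lem:max}
Let $\pi_1(M_G)$ act on $\R$ and let $t\in\R$. If $Xt=t$, the whole group fixes $t$. If $Xt>t$, the numbers $x_vt$ and $z_ft$ form a tiling.
\end{lem}

\begin{proof}
By \eqref{eq:CR}, both $x_vt-x_wt$ and $z_gt-z_ft$ have the sign of $W_et-t$.
\end{proof}

Suppose the action has no global fixed point. After reversing $\R$ if necessary, $Xt>t$ and $Zt>t$ for all $t$. These two commuting maps preserve a Radon measure and have positive translation numbers $|X|$ and $|Z|$ with respect to it. We call $|Z|/|X|$ the \emph{slope of the action}.

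\subsection{Matchings}

Fix an outer node $o$, orientations of the edges, and weights $\omega(e,\nu)$ in a commutative ring. Let $K$ be the square matrix whose rows are the edges of $G$ and whose columns are $o$ and the inner nodes. Its $(e,\nu)$ entry is $\omega(e,\nu)$ if $\nu$ is $v$ or $f$, is $-\omega(e,\nu)$ if $\nu$ is $w$ or $g$, and is $0$ otherwise. A \emph{matching} is a bijection $\mu$ from the columns to the edges that sends each node to an incident edge.

\begin{lem}\label{lem:det}
We have $\det K=\pm\sum_\mu\prod_\nu\omega(\mu(\nu),\nu)$, summed over all matchings. For $o=a$, the matchings correspond to the spanning trees of $G$, each vertex being sent to the first edge of its path to $b$.
\end{lem}

\begin{proof}
By symmetry and duality we may take $o=a$. The correspondence with trees is Temperley's bijection \cite{KPW}. If all weights are $1$, the vertex columns are orthogonal to the face columns. So $K^{\mathsf T}K$ is block diagonal, and its blocks are reduced Laplacians of $G$ and of its planar dual. By the matrix-tree theorem, $|\det K|$ is the number of spanning trees. This is also the number of terms, so all terms have the same sign.
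\end{proof}

Let $e_*$ be the edge of $G$ at the corner where $b$ meets $r$.

\begin{lem}\label{lem:match}
Given a tiling, the degenerate edges can be oriented so that there is a bijection $\mu$ from the inner nodes to the edges other than $e_*$ with the following properties.
\begin{enumerate}
\item An inner face $\nu$ is the right face of $\mu(\nu)$, and the head of $\mu(\nu)$ maximizes $x$ among the vertices of $\nu$.
\item An inner vertex $\nu$ is the head of $\mu(\nu)$, and the right face of $\mu(\nu)$ maximizes $z$ among the faces at $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat a nearby tiling without degenerate edges. For an inner face, choose a vertex of it where $x$ is largest. Both edges at this corner point to that vertex, and exactly one has the face on its right. Take that one. For an inner vertex, choose a face at it where $z$ is largest. Both edges at this corner have that face on their right, and exactly one points to the vertex. Take that one.

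If an edge were taken twice, the other edge at its corner $(v,g)$ would also point to $v$ and have $g$ on its right, which is impossible in the plane. The edge $e_*$ has head $b$ and right face $r$, so it is not taken. Counting finishes the proof.
\end{proof}

\section{From orderings to foliations}\label{sec:fol}

Let $Y$ be a rational homology sphere with a handle decomposition having one $0$-handle. Let $<$ be a left ordering of $\Gamma=\pi_1(Y)\neq\{1\}$. The $0$-handles of the universal covering $\widetilde Y$ are indexed by $\Gamma$, and we call the index of such a handle its \emph{level}. Inductively, the level of a $k$-handle is the largest level of a $j$-handle, $j<k$, that it meets.

Let $A$ and $A^-$ be the unions of the handles of level $\le1$ and $<1$. The \emph{leading complex} $C_*$ is the rational handle chain complex of $(A,A^-)$. It has one generator for each handle of $Y$. A relator traces a loop in the Cayley graph, and its boundary in $C_*$ is the signed sum of the letters that touch the highest level of this loop.

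\begin{thm}\label{thm:crit}
If $H_1(C_*)=0$, then $Y$ has a co-orientable taut foliation.
\end{thm}

\begin{proof}
\emph{Step 1: a sutured manifold.}
Triangulate $Y$ so that every union of handles in $\widetilde Y$ is a full subcomplex. Give each vertex of $\widetilde Y$ the least level of a handle containing it. Then $A$ and $A^-$ are spanned by the vertices of level $\le1$ and $<1$.

Let $B$ be the finite subcomplex spanned by the vertices of level $1$. It is a deformation retract of $A\setminus A^-$. This set is connected, because each $k$-handle of level $1$ with $k>0$ is attached to a $j$-handle of level $1$ with $j<k$. The translates of $B$ are disjoint, so $B$ embeds in $Y$, and its image contains every vertex.

Orient the edges joining different levels upwards. Let $N$ be a regular neighbourhood of $B$. Its boundary is divided by sutures into a part $R_+$ facing higher vertices and a part $R_-$ facing lower ones. Each component of $R_\pm$ is crossed by an oriented edge, and both parts are non-empty since $\Gamma\ne\{1\}$.

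By excision, $H_*(N,R_-;\Q)=H_*(C_*)$. The groups in degrees $0$ and $3$ vanish because $N$ is connected and $R_\pm\neq\emptyset$. The group in degree $1$ vanishes by hypothesis, and $\chi(C_*)=\chi(Y)=0$. Hence $H_*(N,R_-;\Q)=0$.

\emph{Step 2: foliating the complement.}
Let $\Gamma$ act on $\R$ with a closed interval $J$ whose translates $\gamma J$ are disjoint and ordered as $\Gamma$ is. Such an action is obtained by blowing up an orbit of the dynamical realization. Thicken the sutures to annuli.

We define an equivariant continuous function $F$ outside the interiors of the translates of $N$. It maps $R_-$ and $R_+$ to the lower and upper ends of $J$, and projects each annulus onto $J$. It maps what remains of an edge from level $\gamma$ to level $\gamma'$ homeomorphically onto the gap between $\gamma J$ and $\gamma'J$. Over what remains of each triangle and tetrahedron we extend it without critical points, so that the level set of $s$ is the usual normal arc or disc separating the vertices below $s$ from those above $s$. The choices can be made equivariantly, since $\Gamma$ permutes the simplices freely.

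The level sets descend to a co-oriented foliation of $Y\setminus\operatorname{int}N$, tangent to $R_\pm$ and transverse to the annuli. Every leaf crosses an oriented edge. That edge and a path in $B$ form a loop crossing the leaf only positively. Since $b_1(Y)=0$, no leaf is closed.

\emph{Step 3: tautness of the remaining piece.}
The components of $F^{-1}(\operatorname{int}J)$ that meet $N$ form a product $S\times\operatorname{int}J$, where $S$ is a surface whose boundary consists of the sutures. Let $S_0$ be the union of the compact components of $S$, and put $S_1=S\setminus S_0$. The sutured manifold $\widehat N=N\cup(S_0\times J)$ is compact, embeds in $Y$, lifts to $\widetilde Y$, and satisfies $H_*(\widehat N,\widehat R_-;\Q)=0$.

By Step 2 the surfaces $\widehat R_\pm$ have no closed components. So $\widehat N$ is balanced and $H_2(\widehat N;\Q)=0$. Hence every closed connected orientable surface in its interior bounds a compact submanifold of $\widehat N$. If the surface is a sphere, the group of this submanifold is a free factor of $\Gamma$. It also maps trivially to $\Gamma$, because $\widehat N$ lifts. By the Poincar\'e conjecture the submanifold is a ball, so $\widehat N$ is irreducible.

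The Euler characteristic of the sutured Floer homology of $\widehat N$ is $\pm|H_1(\widehat N,\widehat R_-;\Z)|\neq0$ by \cite{FJR}. An irreducible balanced sutured manifold with non-zero Floer homology is taut \cite[Proposition 9.18]{Ju}. So $\widehat N$ is taut.

\emph{Step 4: filling in.}
By Gabai \cite{Ga}, $\widehat N$ has a co-oriented foliation tangent to $\widehat R_\pm$ and transverse to the annuli, with no Reeb components on the annuli, in which every interior leaf meets a closed transversal or a transverse arc with ends on $\widehat R_\pm$. No interior leaf is closed, since a closed leaf would bound. On each annulus the foliation is the suspension of a homeomorphism of $J$.

Each component of $S_1$ is non-compact and has finitely many boundary circles, so these circles are part of a free basis of its fundamental group. We may therefore replace the product foliation of $S_1\times J$ by a foliated $J$-bundle with the required boundary holonomy. The result is a co-oriented foliation of $Y$ without closed leaves, and such a foliation is taut.
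\end{proof}

The foliation is only of class $C^0$. After smoothing its leaves \cite{Ca2}, it still shows that $Y$ is not an L-space, by \cite{OS1,Bo,KR}.

\section{Non-left-orderable double branched coverings}\label{sec:main}

\begin{thm}\label{thm:main}
Let $L$ be a link with $\det L\neq0$. Assume that $L$ has an almost alternating diagram, or has Turaev genus at most one, or is of the form $L(G,G')$. If $\pi_1(\Sigma_2(L))$ is left-orderable, then $\Sigma_2(L)$ has a co-orientable taut foliation.
\end{thm}

\begin{proof}
We first reduce to the last case. The link is non-split, and by \cite{BGW} it is not alternating. A non-split link of Turaev genus one is a mutant of an almost alternating link \cite{AL}, and mutation preserves $\Sigma_2$.

In an almost alternating diagram, consider the block of the Tait graph containing the exceptional crossing. It is not a loop or a bridge, since the link is not alternating. So the link is a connected sum of some $L(G,G')$, with $G'$ a single edge, and of non-split alternating links. The groups of the alternating summands are non-left-orderable subgroups of a left-orderable group. They are therefore trivial, and these summands do not change $\Sigma_2$.

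Now let $L=L(G,G')$. Use the handle decomposition of Section \ref{sec:handles}, and fix a left ordering of $\pi_1(\Sigma_2(L))$. Apply Lemma \ref{lem:max} at the base point of the dynamical realization. It shows that $X\ne1$, so we may assume $X>1$, and it gives tilings of both $G$ and $G'$.

In the leading complex, $C_1=\Q^E\oplus\Q^{E'}$, where $E$ and $E'$ are the edge sets. The map $\partial\colon C_1\to C_0=\Q$ vanishes on an edge exactly when the edge is degenerate. In particular it is non-zero on both summands.

The loop of the relator of a face passes through the elements $x_v$ for the vertices $v$ of that face. Its boundary in $C_1$ is therefore the signed sum of the edges having an end where $x$ is largest. Likewise, the boundary of the relator of a vertex is the signed sum of the edges next to a face where $z$ is largest. So the inner nodes of $G$ give $n-1$ columns of a matrix $K$ with weights $0$ and $1$.

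Complete this matrix by the column $o=b$, with weight $1$ on $e_*$ and $0$ elsewhere. Lemma \ref{lem:match} supplies a matching all of whose weights are $1$, so $\det K\ne0$ by Lemma \ref{lem:det}. Hence the $n-1$ boundaries are independent, and they span the kernel of $\partial$ on $\Q^E$. The same holds for $G'$.

The sum of these two kernels has codimension one in $\ker\partial$. On the face $l$, the function $x$ is largest only at $b$. So the boundary of the relator of $l$ is $\pm e\pm e'$, with $e\in E$ and $e'\in E'$ both non-degenerate. It does not lie in the sum of the two kernels. Thus $H_1(C_*)=0$, and Theorem \ref{thm:crit} applies.
\end{proof}

\begin{cor}\label{cor:nonLO}
The following manifolds have non-left-orderable fundamental groups.
\begin{enumerate}
\item Every L-space $\Sigma_2(L)$ with $L$ almost alternating or of Turaev genus at most one.
\item Every $\Sigma_2(L)$ with $L$ quasi-alternating and of Turaev genus at most one.
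\item Every L-space obtained by Dehn filling a manifold $M_G$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:main} gives (1). The covering of a quasi-alternating link is an L-space \cite{OS2}, which gives (2). A filling of slope $\rho\in(0,\infty)$ is $\Sigma_2(L(G,G'))$, where $G'$ is built from one edge by adding edges in series and in parallel until $\lambda(G')=\rho$. The other fillings come from alternating links.
\end{proof}

Positive knots of genus two are quasi-alternating and are alternating or almost alternating \cite{JK}. So (2) contains Ito's result on these knots. Part (3) contains the families of \cite{AS}.

\section{The optimal universal range}\label{sec:range}

\subsection{The formula}

An \emph{approximate solution} on $G$ consists of an integer function $u$ on the vertices and an integer flow $\theta$, conserved at the inner vertices, such that
\[
|\theta_e-(u_v-u_w)|\le1\qquad\text{for every edge }e.
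\]
Let $I$ be the amount flowing from $a$ to $b$, and let $P=u_b-u_a$. The products $\theta_e(u_v-u_w)$ are non-negative and add up to $IP$. So $I>0$ implies $P\ge0$. Put
\[
\rho_+(G)=\sup_{I>0}\frac{I-1}{P+1},\qquad \rho_-(G)=\frac1{\rho_+(G^*)}.
\]
Multiples of the exact electrical solution show that $\rho_-\le\lambda\le\rho_+$.

\begin{thm}\label{thm:range}
Let $G$ be a network.
\begin{enumerate}
\item The slopes of the actions of $\pi_1(M_G)$ on $\R$ without a global fixed point are exactly the numbers in $[\rho_-,\rho_+]$.
\item The filling of $M_G$ along a rational slope $\rho$ fails to be an L-space if and only if $\rho=\lambda$ or $\rho_-<\rho<\rho_+$.
\end{enumerate}
\end{thm}

In Ito's terms, suppose that $\pi_1(M_G)$ maps to a left-ordered group with $X>1$. Then $X^i>Z^p$ whenever $i/p>\rho_+$, and $X^i<Z^p$ whenever $i/p<\rho_-$, for positive integers $i,p$. Neither bound can be improved.

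\begin{exam}\label{ex:range}
For parallel paths of lengths $k_1$ and $k_2$ and a given $P$, the possible values of $I$ run from $\sum_j(\lceil P/k_j\rceil-1)$ to $\sum_j(\lfloor P/k_j\rfloor+1)$. For lengths $2$ and $2$ this gives $\rho_\pm=1$. For Example \ref{ex:paths} it gives $[\frac12,1]$, where the 2011 version of \cite{It} obtains $[\frac13,\frac54]$.
\end{exam}

We use three published results.
\begin{itemize}
\item[(RR)] \cite[Proposition 1.4, Theorem 1.6]{RR}. Let $M$ have torus boundary and at least two L-space fillings, and let $\phi\colon H_1(M)\to\Z$ be onto. Expand the Turaev torsion $\tau$ as a series on whose support $\cS$ the function $\phi$ is bounded below. Its coefficients are $0$ or $1$, and they are $1$ when $\phi$ is large. Either every slope except the longitude is an L-space slope, or the L-space slopes form a closed interval. In the second case each endpoint is represented by a peripheral class $\delta$ with $\phi(\delta)>0$ such that $y\in\cS$ and $y+\delta\notin\cS$ for some $y$.
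\item[(HRW)] \cite[Theorem 13]{HRW}. A union $M_1\cup M_2$ along an incompressible torus is an L-space if and only if every rational slope is interior to the set of L-space slopes of $M_1$ or of $M_2$.
\item[(BC)] \cite[Section 1]{BC2}. Let $M_1,M_2$ be irreducible with incompressible torus boundary. A slope is \emph{order-detected} if it separates the positive from the negative peripheral elements for some left ordering and all its conjugates. The set of such slopes is closed. Suppose the peripheral subgroup of $M_2$ is cofinal in every left ordering. Then $\pi_1(M_1\cup M_2)$ is left-orderable if and only if some slope is order-detected on both sides.
\end{itemize}

Let $\cD$ be the set of slopes of actions in Theorem \ref{thm:range}(1). If $M_G$ is a solid torus, then $\cD=\{\lambda\}$. Otherwise Lemma \ref{lem:max} shows that $X$ is cofinal in every left ordering, and $\cD$ is the set of order-detected slopes. Indeed, an ordering gives its dynamical realization. An action gives an ordering by comparing the points of one orbit and breaking ties with any left ordering of $\pi_1(M_G)$, which exists by \cite{BRW}. In both cases $\cD$ is closed.

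The alternating fillings of $M_G$ are L-spaces \cite{OS2}. By (RR), the non-L-space slopes form either the set $\{\lambda\}$ or an open interval around $\lambda$ in $(0,\infty)$. Write $[n_-,n_+]$ for the closure of this set. We will show that
\[
n_+\le\rho_+\le\sup\cD\le n_+.
\]

\subsection{The bound from the torsion}

\begin{prop}\label{prop:torsion}
We have $n_+\le\rho_+$.
\end{prop}

\begin{proof}
Orient the edges. The group $H_1(M_G)$ is the quotient of $\Z^E$ by the boundaries of the inner faces and the stars of the inner vertices. So a vector represents $IX-PZ$ exactly when it has the form $(\theta_e-(u_v-u_w))_e$, for an integer flow $\theta$ of amount $I$ and an integer function $u$ with $u_b-u_a=P$. Choose $\phi$ positive on $X$ and $Z$.

Add to the presentation the generator $Z$ and the relator expressing it as a product over the edges at $a$. Up to $\pm H_1(M_G)$, the element $(1-[Z])\tau$ is the determinant of the Fox derivatives with respect to the $W_e$; see \cite{Tu}. Up to a unit for each relator, the derivative by $W_e$ is $\pm x_w$ for an incident face and $\pm z_f$ for an incident vertex. Multiply the row of $e$ by $(x_wz_f)^{-1}$, and the column of a node $\nu$ by $x_\nu$ or $z_\nu$. We obtain the matrix $K$ for $o=a$, with weight $1$ at $w,f$ and weight $[W_e]$ at $v,g$.

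For a spanning tree $T$, let $d_T\in\{0,1\}^E$ indicate the edges matched with their head or their right face. By Lemma \ref{lem:det}, up to translation,
\[
\cS=\{[d_T]+jZ : T\text{ a spanning tree},\ j\ge0\}.
\]
The coefficients of $\tau$ are eventually $1$, so each coset of $\langle Z\rangle$ contains exactly one class $[d_T]$.

Let $q_T\in\Z^E$ be the path from $a$ to $b$ in $T$, which represents $X$. Each edge of this path is matched with its end nearer to $a$. Hence $d_T+q_T\in\{0,1\}^E$.

We may assume $n_+>\lambda$. Take $y$ and $\delta=iX-pZ$ as in (RR), with $i/p=n_+$. Since $\phi(\delta)>0$, we have $i>0$ and $p\ge0$. Write $y=[d_T]+jZ$ and $y+\delta=[d_{T'}]-j'Z$, with $j\ge0$ and $j'\ge1$. The vector $d_{T'}+q_{T'}-d_T$ has entries in $\{0,\pm1\}$ and represents $(i+1)X-(p-j-j')Z$. So there is an approximate solution with $I=i+1$ and $0\le P\le p-1$. This gives $\rho_+\ge i/p$.
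\end{proof}

\subsection{Actions from tilings}

A \emph{state} is a tiling together with an increasing homeomorphism $c_e\colon[x_w,x_v]\to[z_f,z_g]$ for each non-degenerate edge. An action and a point $t$ with $Xt>t$ determine a state, in which $c_e$ is the restriction of $z_fx_w^{-1}=z_gx_v^{-1}$.

\begin{prop}\label{prop:extend}
Up to reparametrizing the two axes, every state with piecewise linear maps $c_e$ comes from an action without a global fixed point.
\end{prop}

\begin{proof}
We extend the given numbers to increasing homeomorphisms $x_v(s),z_f(s)$ of $\R$, with the given values at $s=0$. For each edge we require that the two corners $(x_w(s),z_f(s))$ and $(x_v(s),z_g(s))$ trace the same curve, and that this curve contains the graph of $c_e$. Then $W_e=x_w^{-1}x_v=z_f^{-1}z_g$ defines the required action.

Call a continuous function \emph{right-affine} if it is affine with positive slope on a right neighbourhood of each point of its domain other than the last. A \emph{partial solution} on $[0,s_0]$ is a family of right-affine functions $x_v,z_f$ with two properties:
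\begin{itemize}
\item $x_a$, $x_b$ and $z_r$ have slope $1$;
\item for each edge, the given graph and the paths of the two corners together form the graph of a right-affine function, again denoted $c_e$.
\end{itemize}
At every time the values form a tiling, since both corners lie on an increasing graph.

We claim that a partial solution extends beyond $s_0$. Let $\xi_v$ and $\zeta_f$ be the logarithms of the new slopes, with $\xi_a=\xi_b=\zeta_r=0$. If $e$ is non-degenerate at time $s_0$, its upper corner is the end of the graph and may move freely. Its lower corner must follow the graph, which prescribes $\zeta_f-\xi_w$. If $e$ is degenerate, both corners sit at the end of the graph, and it suffices that $\zeta_f-\xi_w=\zeta_g-\xi_v$.

The matrix of this linear system is $K$ for $o=l$. The weights are $1$ at $w,f$, while at $v,g$ they are $1$ for degenerate edges and $0$ otherwise. Apply Lemma \ref{lem:match} to the tiling rotated through $180^\circ$, and match $l$ with the remaining edge. This matching uses only tails and left faces, so $\det K\neq0$ by Lemma \ref{lem:det}. The system is solvable, and the affine extension is a partial solution for a short time.

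An increasing union of partial solutions on a bounded interval extends to its endpoint, because the functions are increasing and $x_v\le x_b$, $z_f\le z_r$. By Zorn's lemma there is a solution on $[0,\infty)$.

All $x_v$ tend to infinity, since $x_v\ge x_a$. So for each edge, $z_f$ and $z_g$ both tend to $\sup c_e$. As $z_r\to\infty$, all $z_f$ tend to infinity. The same argument for the rotated tiling treats $s\le0$. Finally, $X=x_a^{-1}x_b$ has no fixed point.
\end{proof}

\subsection{Reading off the slope}

Given a state, glue opposite sides of the big rectangle to form a torus. A \emph{ray} moves by the following rule. If it enters the rectangle of $e$ through the left side at height $x$, it leaves through the bottom at position $c_e(x)$. If it enters through the top at position $z$, it leaves through the right side at height $c_e^{-1}(z)$.

We use only rays that avoid the finitely many points $(z_f,x_v)$, for all faces $f$ and vertices $v$. This excludes countably many rays. A ray moves down and to the right, so it crosses the big rectangle in at most $n$ steps.

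\begin{lem}\label{lem:ray}
Suppose that a state comes from an action of slope $\rho$. If, between two entries into the big rectangle, a ray crosses the bottom $m$ times and the right side $k$ times, then $|m-k\rho|\le1+\rho$.
\end{lem}

\begin{proof}
For an incident vertex and face put $\kappa(v,f)=z_fx_v^{-1}$. For every edge, \eqref{eq:CR} gives $\kappa(w,f)=\kappa(v,g)$, and hence
\[
\kappa(v,f)^{-1}\kappa(v,g)\kappa(w,g)^{-1}\kappa(w,f)=1.
\]
These quadrilaterals fill a disc. So there are elements $x'_f,z'_v$ with $x'_l=1$ and $z'_v=\kappa(v,f)x'_f$ for all incident pairs. The outer corners give $z'_a=1$, $x'_r=Z^{-1}$ and $z'_b=X^{-1}$.

Give the coordinate $(x'_f)^{-1}x$ to the point at height $x$ on the segment of $f$, and the coordinate $(z'_v)^{-1}z$ to the point at position $z$ on the segment of $v$. Since $c_e=\kappa(w,f)=\kappa(v,g)$, the coordinate of a ray is constant inside the big rectangle. Passing from the bottom to the top applies $X$ to it, and passing from the right side to the left applies $Z^{-1}$.

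At each entry the coordinate lies in $[t,XZt]$. So the translation number of $X^mZ^{-k}$ is at most $|X|+|Z|$ in absolute value.
\end{proof}

Thus the slope is the limit of $m/k$ along a ray, and depends only on the state. A finite piece of a ray persists under small changes of the state. By Lemma \ref{lem:ray}, the slope is therefore continuous on the set of states that come from actions.

\begin{lem}\label{lem:interval}
The set $\cD$ is an interval containing $\lambda$.
\end{lem}

\begin{proof}
Approximate the state of an action by a piecewise linear one. Deform the maps $c_e$ linearly to affine maps. Then deform all conductances to $1$, keeping the maps affine. By Proposition \ref{prop:extend}, every state on this path comes from an action. In the last state the rectangles are squares, and rays preserve $x+z$ inside the big rectangle, so the slope is $\lambda$. The claim follows by continuity.
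\end{proof}

\subsection{The extreme actions}

\begin{prop}\label{prop:extreme}
Every approximate solution with $I>0$ gives an action of slope at least $(I-1)/(P+1)$. Hence $\rho_+\le\sup\cD$.
\end{prop}

\begin{proof}
Let $G_0$ be the support of $\theta$, oriented by the flow. On $G_0$ we have $u_v-u_w\ge\theta_e-1\ge0$. So along a directed cycle $u$ is constant and $\theta=1$, and we may subtract the cycle from $\theta$. Assume therefore that $G_0$ is acyclic. Then each of its edges lies on a directed path from $a$ to $b$, so $G_0$ is a network. Write $\theta_e=\psi_g-\psi_f$, with $\psi$ an integer function on its faces.

We claim that there is a function $\sigma$ on the nodes of $G_0$ with
\begin{equation}\label{eq:sigma}
\max(\sigma_w,\sigma_f)<\min(\sigma_v,\sigma_g)\qquad\text{for every edge of }G_0.
\end{equation}
(This is a form of a known ordering of planar $st$-graphs \cite{TP}.) Form the plane directed graph on the nodes and edges of $G_0$, with arcs $w\to e$, $f\to e$, $e\to v$ and $e\to g$. It suffices to show that this graph is acyclic.

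Its only sources and sinks are $a,b,l,r$, which lie on the outer face. So an innermost directed cycle would bound a face. A bounded face is a quadrilateral at a corner of $G_0$, formed by a vertex, a face and two consecutive edges. For it to be directed, one edge must enter the vertex and the other leave it, with the face on the left of one and on the right of the other. This is impossible, which proves the claim.

For small $\varepsilon>0$, put $x=u+\varepsilon\sigma$ and $z=\psi-\varepsilon\sigma$. This is a tiling of $G_0$. Its big rectangle has width greater than $I-1$ and height less than $P+1$. If $\theta_e\le u_v-u_w$, then
\begin{itemize}
\item[(a)] the width of $e$ is at most its height.
\end{itemize}
If $\theta_e=u_v-u_w+1$, then \eqref{eq:sigma} gives the open condition
\begin{itemize}
\item[(b)] the width exceeds the height, and neither $[\text{height},\text{width}]$ nor $[x_v+z_f,\ x_w+z_g]$ contains an integer.
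\end{itemize}

Keep the conductances of this tiling on $G_0$, and give the other edges of $G$ a small conductance $\eta\le1$. As $\eta\to0$, the resulting tiling of $G$ converges on $G_0$ to the previous one. So for small $\eta$, every edge of $G$ satisfies (a) or (b), and the bounds on the big rectangle still hold.

In case (a), take $c_e$ affine. Then $x+z$ does not increase as a ray crosses the rectangle.

In case (b), take $c_e$ piecewise linear and passing through those points
\[
(x,z)=(j-z_f,\ j-x_w)\quad\text{and}\quad(x,z)=(j-z_g,\ j-x_v),\qquad j\in\Z,
\]
that lie in the rectangle. By the condition on $[x_v+z_f,x_w+z_g]$, each such point is interior or is an end of the graph. Two points of different kinds differ by $(j'-\text{width},\,j'-\text{height})$ with $j'\in\Z$, and these two numbers have the same sign. So an increasing $c_e$ exists.

A ray entering this rectangle with $x+z=j\in\Z$ leaves it with $x+z=j$. By monotonicity and the condition on $[x_v+z_f,x_w+z_g]$, a ray entering with $x+z\le j$ leaves with $x+z\le j$.

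Hence $\lceil x+z\rceil$ never increases along a ray inside the big rectangle. It drops by at least $I-1$ when the ray crosses the right side, and rises by at most $P+1$ when the ray crosses the bottom. It is bounded, so $m(P+1)-k(I-1)$ is bounded below along the ray. By Proposition \ref{prop:extend} and Lemma \ref{lem:ray}, the state comes from an action of slope at least $(I-1)/(P+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
We first show that $\cD\subset[n_-,n_+]$. This is clear if $M_G$ is a solid torus, so assume it is not. By Lemma \ref{lem:interval} it suffices to treat a rational $\rho\in\cD$.

Two parallel paths of length $2$ give the twisted $I$-bundle over the Klein bottle. By Example \ref{ex:range} and Proposition \ref{prop:torsion}, applied to this network and its dual, its only non-L-space slope is its longitude. Add edges in series and in parallel to obtain a network $G'$ for the same manifold with $\lambda(G')=\rho$.

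The slope $\rho$ is order-detected on both sides of $\Sigma_2(L(G,G'))=M_G\cup M_{G'}$. By (BC) the group of this manifold is left-orderable. Either its first Betti number is positive or Theorem \ref{thm:main} applies, so it is not an L-space. By (HRW), some slope is interior to neither set of L-space slopes. That slope must be $\rho$, so $\rho\in[n_-,n_+]$.

Together with Propositions \ref{prop:torsion} and \ref{prop:extreme}, this gives $n_+=\rho_+=\sup\cD$. Passing to $G^*$ exchanges $X$ and $Z$ and changes $M_G$ only by orientation, so $n_-=\rho_-=\inf\cD$. Since $\cD$ is a closed interval, both statements follow.
\end{proof}

Ito's argument for diagrams close to alternating ones now works with the optimal range, and with tangles that need not be algebraic.

\begin{cor}\label{cor:insert}
In a connected alternating diagram, replace each crossing $e$ by the tangle of a network $G_e$, attached by any homeomorphism of Conway spheres. Use coordinates in which the original crossing has slope $1$ and its two resolutions have slopes $0$ and $\infty$. If each interval $[\rho_-(G_e),\rho_+(G_e)]$ is carried into $(0,\infty)$, then the double branched covering of the new link has non-left-orderable fundamental group.
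\end{cor}

\begin{proof}
Replace $V_e$ by $M_{G_e}$ in Section \ref{sec:handles}. The groups of the $M_{G_e}$ generate the fundamental group, and there are elements $x_v,z_f$ such that $X_e=x_w^{-1}x_v$ and $Z_e=z_f^{-1}z_g$ form the peripheral basis at $e$ in the new coordinates.

Consider an action on $\R$ and a point $t$. If $\pi_1(M_{G_e})$ does not fix $t$, apply Theorem \ref{thm:range} to the component of the complement of its fixed set that contains $t$. It shows that $X_e$ and $Z_e$ both move $t$, in the same direction. So $x_vt$ is harmonic at every vertex for suitable positive conductances, and hence is constant. Every $X_e$ therefore fixes $t$, and so does the whole group.
\end{proof}

\section{Remarks on the L-space conjecture}\label{sec:conj}

\begin{conj}[\cite{BGW,Ju2}]
For an irreducible rational homology $3$-sphere $Y$, the following are equivalent: $\pi_1(Y)$ is left-orderable; $Y$ has a co-orientable taut foliation; $Y$ is not an L-space.
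\end{conj}

For graph manifolds this is known \cite{BC1,HRRW}. Theorem \ref{thm:range} lets us add pieces of the form $M_G$.

\begin{thm}\label{thm:toroidal}
Let $Y$ be obtained from a connected irreducible graph manifold with incompressible boundary, possibly $T^2\times[0,1]$, by attaching to each boundary torus a manifold $M_G$ other than a solid torus, using arbitrary gluing maps. Then $\pi_1(Y)$ is left-orderable if and only if $Y$ is not an L-space.

If $Y=\Sigma_2(L(G,G'))$ is a rational homology sphere and neither $M_G$ nor $M_{G'}$ is a solid torus, then all three conditions of the conjecture are equivalent. They hold exactly when the intervals $[\rho_-,\rho_+]$ of $G$ and $G'$ meet.
\end{thm}

\begin{proof}
We use induction on the number of attached pieces that are not Seifert fibred. If there are none, $Y$ is a graph manifold. Otherwise write $Y=M'\cup M_G$, with $M_G$ not Seifert fibred.

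By Theorem \ref{thm:range} and (RR), the interval $[\rho_-,\rho_+]$ of $G$ has rational endpoints. So it is a finite union of sets $J_k$, each a rational point or an interval whose endpoints are slopes at distance one. The two networks of Example \ref{ex:range} give Seifert manifolds with intervals $\{1\}$ and $[\frac12,1]$. Attach one of them to $M'$ so that its interval is carried to $J_k$, and call the result $Y_k$.

By (BC), $\pi_1(Y)$ is left-orderable if and only if $M'$ has an order-detected slope in $[\rho_-,\rho_+]$, that is, if and only if some $\pi_1(Y_k)$ is left-orderable. By (HRW), in the same way, $Y$ fails to be an L-space if and only if some $Y_k$ does. The induction hypothesis applies to each $Y_k$, which proves the first statement. The second follows from the first, (BC), and Theorems \ref{thm:main} and \ref{thm:range}.
\end{proof}

Two natural statements remain unproved.

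The first is that $\pi_1(\Sigma_2(L))$ is non-left-orderable for \emph{every} quasi-alternating link. Theorem \ref{thm:crit} applies to any diagram with non-zero determinant. However, when crossings of both types are spread through the diagram, the maximum principle fails and our proof that $H_1(C_*)=0$ breaks down. For the same reason, our results do not contain all of Ito's families with several non-alternating tangles.

The second is the converse of Corollary \ref{cor:nonLO}(3). Rasmussen and Rasmussen \cite[Question 1]{RR} ask whether, for a manifold with at least two L-space fillings, the non-left-orderable fillings are exactly the L-spaces. For $M_G$ we have proved one inclusion. For a rational slope $i/p$ in $(\rho_-,\rho_+)$, Theorem \ref{thm:range} gives an action in which $X^iZ^{-p}$ has fixed points. We have not shown that it can be made to act trivially, which is what the other inclusion requires.

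\end{document}
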